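\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\fS{{\mathfrak S}}

\begin{document}

\title{Rationality of the theta-null divisor in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

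\begin{abstract}
Curves of genus $g\geq 3$ with a vanishing theta-null form an irreducible divisor $\Theta_g$ in $\cM_g$. It is known to be rational for $g=3,4$ and uniruled for $g\leq 9$. We prove that it is rational for every $g\leq 9$. In genus $7$ we identify curves with a vanishing theta-null with conics on the spinor tenfold. In genus $8$ and $9$ we describe them by isotropic subspaces of a quadric containing the Mukai variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vanishing theta-null on a smooth complex curve is an even theta-characteristic with non-zero sections. By work of Teixidor i Bigas \cite{T1,T2}, the curves of genus $g\geq 3$ that carry one form an irreducible divisor $\Theta_g\subset\cM_g$, and a general such curve carries only one. Hence $\Theta_g$ is birational to the theta-null divisor in the moduli space $\mathcal S_g^+$ of even spin curves. The latter divisor plays a central role in the birational classification of $\mathcal S_g^+$, cf.\ \cite{Fa,FV1}.

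Less is known about the birational type of $\Theta_g$ itself. The divisor $\Theta_3$ is the hyperelliptic locus, which is rational by Katsylo \cite{K1}. The divisor $\Theta_4$ is also rational, and Zucconi \cite{Zu} proved the same for two of its natural covers. Farkas and Verra \cite[Thm.~4.2]{FV1} showed that $\Theta_g$ is uniruled for $g\leq 9$. Among neighbouring results, we recall the unirationality theorems of Barros \cite{Ba} for strata of differentials of genus $g\leq 6$ and of Farkas and Verra \cite{FV2} for odd spin curves of genus $g\leq 9$, as well as the stable rationality of $\cM_g$ for $g\leq 10$ proved by R\'{\i}os Ortiz \cite{RO}.

We show that uniruledness can be replaced by rationality in the whole range of \cite{FV1}:

\begin{thm}\label{thm:main}
The divisor $\Theta_g\subset\cM_g$ is rational for $5\leq g\leq 9$, and hence for all $3\leq g\leq 9$.
\end{thm}

The proof uses two descriptions of a base point free vanishing theta-null $\theta$ on a curve $C$. On the one hand, $\theta$ defines a cover $C\to\PP^1$ of degree $g-1$, whose algebra structure is encoded by a family of cubic forms. On the other hand, it defines a quadric of rank three containing the canonical curve. Both are set up in \S\ref{sec:def}, where we also treat $g=5,6$. The remaining cases occupy \S\S\ref{sec:7}--\ref{sec:9}.

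In genus $7$ the associativity equations of the cover are the equations of the spinor tenfold. It follows that $\Theta_7$ is birational to the space of conics on this tenfold modulo the automorphisms of $\PP^1\times\PP^1$. This quotient fibers over $\cM_4$ with rational generic fiber.

In genus $8$ and $9$ we use Mukai's models \cite{M1,M2}. The quadric of rank three extends uniquely to a quadric containing the Grassmannian $\Gr(2,6)\subset\PP^{14}$, respectively the Lagrangian Grassmannian $\mathrm{LG}(3,6)\subset\PP^{13}$. For a general curve in $\Theta_8$ this extension is smooth, and an argument with Pfister forms reduces the problem to Pfaffian cubic surfaces. For a general curve in $\Theta_9$ it has corank one, and the problem reduces to a triangular group action over a rational surface. We make no claim for $g\geq 10$.

\section{Vanishing theta-nulls and quadrics of rank three}\label{sec:def}

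We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. We use the following facts from \cite{T1,T2}: the variety $\Theta_g$ is irreducible of dimension $3g-4$, and a general $C\in\Theta_g$ has a unique vanishing theta-null $\theta$, which is base point free with $h^0(\theta)=2$.

If a linear algebraic group $G$ acts on an irreducible variety $X$, then $X/G$ denotes any model of the field $\CC(X)^G$. We write $\sim$ for birational equivalence. We need three standard tools, cf.\ \cite{CS} for the first two and \cite{Mi} for the third.

\begin{itemize}
\item[(Q1)] \emph{Slices.} If $X\dashrightarrow G/H$ is equivariant and its fiber $F$ over the base point is irreducible, then $X/G\sim F/H$.
\item[(Q2)] \emph{The no-name lemma.} If $G$ acts generically freely on $X$, then every $G$-linearized vector bundle on $X$ has a basis of invariant rational sections. Hence, if $Z\to X$ is the total space of such a bundle, or an associated projective or Grassmann bundle, then $Z/G\sim X/G\times\PP^n$ with $n=\dim Z-\dim X$.
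\item[(Q3)] \emph{Miyata's lemma.} Let a group act on $K(x_1,\ldots,x_n)$ by $K$-automorphisms of the form $x_i\mapsto a_ix_i+b_i$, with $a_i,b_i\in K(x_1,\ldots,x_{i-1})$. Then the invariant field is purely transcendental over $K$. In particular, a complex linear representation of a finite abelian group has a rational quotient.
\end{itemize}

We first describe the cover defined by $\theta$. Let $(C,\theta)$ be general in $\Theta_g$, with $g\geq 5$, and let $f:C\to\PP^1$ be the map defined by $|\theta|$. As $h^0(\theta)=2$, all summands of $f_*\cO_C/\cO_{\PP^1}$ have degree at most $-2$. Moreover, $\omega_f\simeq f^*\cO(4)$, so that $(f_*\cO_C)^\vee\simeq (f_*\cO_C)(4)$. Therefore,
\[
f_*\cO_C\simeq\cO\oplus\cO(-2)^{\oplus (g-3)}\oplus\cO(-4).
\]
Set $A:=\bigoplus_k H^0(\theta^k)$ and $P:=\Sym H^0(\theta)$, so that $P_d$ is the space of binary forms of degree $d$. There is a non-zero $P$-linear map $\tau:A\to P$ of degree $-4$, unique up to a scalar, and by duality the pairing $\tau(aa')$ is perfect. Let $U\subset A_2$ be the kernel of the trace $A_2\to P_2$. It has dimension $g-3$ and carries the non-degenerate form $\langle u,v\rangle:=\tau(uv)$. There is a unique $y\in A_4$ with
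\[
\tau(y)=1,\qquad \tau(yU)=0,\qquad \tau(y^2)=0,
\]
and $A=P\oplus (P\otimes U)\oplus Py$. We define symmetric tensors on $U$ by
\[
c(u,v,w):=\tau(uvw)\in P_2,\qquad b(u,v):=\tau(uvy)\in P_4,
\]
and denote by $c(u,v)\in P_2\otimes U$ the element dual to $c(u,v,-)$. The expression
\[
\rho_c(u,v,w,z):=\langle c(u,w),c(v,z)\rangle-\langle c(u,z),c(v,w)\rangle
\]
is an algebraic curvature tensor on $U$ with coefficients in $P_4$.

Rescaling $\tau$ changes $(c,b)$, written in an orthonormal basis, into $(\mu c,\mu^2b)$ for some $\mu\in\CC^*$. Rescaling a basis of $P_1$ has the same effect. Hence $(C,\theta)$ defines an orbit of pairs $(c,b)$ under $\Or(U)\times\GL_2$.

\begin{prop}\label{prop:tensor}
With the above notation:
\begin{itemize}
\item[(i)] the orbit of $(c,b)$ determines $(C,\theta)$, and its stabilizer is finite;
\item[(ii)] the tensor $c$ is traceless;
\item[(iii)] the Weyl part of $\rho_c$ vanishes. Moreover, $c$ determines $b$ if $g\geq 6$, and determines the trace of $b$ if $g=5$.
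\end{itemize}
\end{prop}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $U$ and set $d(u):=\tau(uy^2)$. Then
\begin{equation}\label{eq:mult}
uv=\langle u,v\rangle y+c(u,v)+b(u,v),\qquad uy=\sum_i b(u,e_i)e_i+d(u).
\end{equation}
The coefficient of $1$ in $u(vw)$ is $\langle v,w\rangle d(u)+b(u,c(v,w))$. It is symmetric in $u$ and $v$, and this determines $d$ because $\dim U\geq 2$. Since $U$ generates the $P$-algebra $A$, the pair $(c,b)$ determines $A$, and thus $(C,\theta)$. An element of the stabilizer gives a graded automorphism of $A$ that is orthogonal on $U$. There are finitely many of these, as $C$ has finitely many automorphisms. This proves (i).

By \eqref{eq:mult}, the trace of multiplication by $u\in U$ is $\sum_i c(u,e_i,e_i)$, whence (ii). Finally, the identity $\tau((uw)(vz))=\tau((uz)(vw))$ reads
\[
-\rho_c(u,v,w,z)=\langle u,w\rangle b(v,z)+b(u,w)\langle v,z\rangle-\langle u,z\rangle b(v,w)-b(u,z)\langle v,w\rangle .
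\]
The right hand side is the Kulkarni--Nomizu product of $b$ with the form $\langle\,,\rangle$. It has no Weyl part. It determines $b$ if $\dim U\geq 3$, and the trace of $b$ if $\dim U=2$.
\end{proof}

We turn to quadrics. If a canonical curve $C$ lies on a quadric $Q$ of rank three and does not meet its vertex, then the ruling of $Q$ cuts out a base point free pencil in a theta-characteristic $\theta_Q$. If $a_1,a_2$ span this pencil, then $Q$ is given by the relation $(a_1a_2)^2=(a_1^2)(a_2^2)$. In particular, $\theta_Q$ determines $Q$ when $h^0(\theta_Q)=2$.

Let $\Sigma_6\subset\PP^5$ be the smooth quintic del Pezzo surface, and set
\[
\Sigma_8:=\Gr(2,6)\subset\PP^{14},\qquad \Sigma_9:=\mathrm{LG}(3,6)\subset\PP^{13}.
\]
Their automorphism groups are $G_6=\fS_5$, $G_8=\PGL_6$ and $G_9=\PSp_6$. By a \emph{curve section} of $\Sigma_g$ we mean a smooth curve cut out by a quadric if $g=6$, and by a linear space $\PP^{g-1}$ if $g=8,9$. We recall the following from \cite{SB2,M1,M2}.
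\begin{itemize}
\item Curve sections are canonical curves of genus $g$. Two of them are isomorphic if and only if they are conjugate under $G_g$.
\item A curve section has no $g^2_5$ if $g=6$, no $g^2_7$ if $g=8$, and no $g^1_5$ if $g=9$.
\end{itemize}
For $g=8,9$ the variety $\Sigma_g$ is arithmetically Cohen--Macaulay. Hence every quadric of $\PP^{g-1}$ containing a curve section extends uniquely to a quadric containing $\Sigma_g$.

\begin{lemma}\label{lem:crit}
Let $g\in\{6,8,9\}$. Let $X$ be an irreducible $G_g$-invariant variety of pairs $(C,Q)$, where $C$ is a curve section of $\Sigma_g$ and $Q\subset\langle C\rangle$ is a quadric of rank three containing $C$, with vertex disjoint from $C$. Assume that $\dim X=3g-4+\dim G_g$ and that $h^0(\theta_Q)=2$ for a general pair. Then $X/G_g\sim\Theta_g$.
\end{lemma}

\begin{proof}
We may assume that $h^0(\theta_Q)=2$ on all of $X$. A curve has finitely many theta-characteristics, so the fibers of the moduli map $X\to\Theta_g$ are finite unions of orbits. By the assumption on $\dim X$, this map is dominant. A general curve in $\Theta_g$ has only one vanishing theta-null, so a general fiber is a single orbit.
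\end{proof}

\begin{lemma}\label{lem:kleiman}
Let $\Sigma\subset\PP(W)$ be a smooth projective variety of dimension $d$. Let $q$ be a quadratic form vanishing on $\Sigma$, with $\PP(\ker q)\cap\Sigma=\emptyset$. Let $B$ be general among the subspaces of codimension $d-1$ that contain $\ker q$ and on which $q$ has rank three. Then $\Sigma\cap\PP(B)$ is a smooth curve, disjoint from the vertex of $q|_B$.
\end{lemma}

\begin{proof}
Projection from $\ker q$ gives a morphism from $\Sigma$ to a smooth quadric $\overline Q\subset\PP(W/\ker q)$, which is homogeneous under the special orthogonal group. The subspace $B$ cuts out on $\overline Q$ a cone of codimension $d-1$. This cone is smooth off its vertex, which has codimension $d+1$ in $\overline Q$. The statement follows from Kleiman's theorem on general translates \cite{Kl}.
\end{proof}

We can now settle the two lowest genera.

\begin{thm}\label{thm:5}
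The divisor $\Theta_5$ is rational.
\end{thm}

\begin{proof}
Let $u_+,u_-$ be a hyperbolic basis of $U$, and set
\[
c_\pm:=c(u_\pm,u_\pm,u_\pm),\qquad b_\pm:=b(u_\pm,u_\pm).
\]
By Proposition \ref{prop:tensor}, these four forms determine $(C,\theta)$. The quadruples obtained in this way form a subset of $(P_2\oplus P_4)^2$ of dimension $11+5=16$, which is therefore dense. Hence
\[
\Theta_5\sim(P_2\oplus P_4)^2/(\Or_2\times\GL_2).
\]

The torus generated by $\SO_2$ and the centre of $\GL_2$ multiplies $c_\pm$ by $\alpha^{\pm3}\mu$ and $b_\pm$ by $\alpha^{\pm2}\mu^2$. The invariant monomials in the four scaling factors are freely generated by $c_+^2b_-b_+^{-2}$ and $c_-^2b_+b_-^{-2}$. Thus the quotient by this torus is birational to a sum of two line bundles on $(\PP(P_2)\times\PP(P_4))^2$. This rank two bundle is linearized for the remaining group $G:=\PGL_2\times\fS_2$.

The group $G$ acts generically freely already on $\PP(P_4)^2$. By (Q2), we may replace the above bundle with the sum of the tautological bundles of the two factors $\PP(P_2)$. Applying (Q2) over $\PP(P_4)^2$, we then get
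\[
\Theta_5\sim(P_2\times\PP(P_4))^2/G\sim\PP(P_4)^2/G\times\PP^6\sim(P_4\oplus P_4)/G\times\PP^4 .
\]
Take the sum and the difference of the two quartics as new coordinates. Then $(P_4\oplus P_4)/\fS_2$ is birational to the line bundle $\cO(-2)$ over $P_4\times\PP(P_4)$. By (Q2) we may replace it with $\cO(-1)$. Hence $(P_4\oplus P_4)/G\sim(P_4\oplus P_4)/\PGL_2$, which is rational by \cite{K2}.
\end{proof}

\begin{thm}\label{thm:6}
The divisor $\Theta_6$ is rational.
\end{thm}

\begin{proof}
The quadrics of rank three in $\PP^5$ form an open subset $X$ of an $\fS_5$-linearized $\PP^5$-bundle over $\Gr(3,H^0(-K_{\Sigma_6}))=\Gr(3,6)$. In particular, $\dim X=14$. By \cite{Kl}, a general $Q\in X$ cuts out a smooth curve on $\Sigma_6$, and its vertex, which is a plane, misses $\Sigma_6$. This curve has no $g^2_5$, so $h^0(\theta_Q)=2$. Lemma \ref{lem:crit} and (Q2) give
\[
\Theta_6\sim X/\fS_5\sim(\Gr(3,6)\times\CC^5)/\fS_5\sim\CC^5/\fS_5\times\PP^9,
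\]
where $\CC^5$ is the permutation representation. Its quotient is an affine space.
\end{proof}

\section{The case of genus $7$}\label{sec:7}

Here $\dim U=4$, and $G:=\Or(U)/\{\pm1\}$ is the automorphism group of $\PP^1\times\PP^1$. Let $S$ be the space of traceless cubic forms on $U$, and let $W$ be the space of Weyl tensors. As representations of $\Spin(U)=\SL_2\times\SL_2$, we have
\[
S=P_3\boxtimes P_3,\qquad W=W_1\oplus W_2,\qquad W_1=P_4\boxtimes P_0,\quad W_2=P_0\boxtimes P_4 .
\]
In particular, $\PP(S)$ parametrizes curves of bidegree $(3,3)$, so that
\begin{equation}\label{eq:M4}
\PP(S)/G\sim\cM_4 .
\end{equation}

The homomorphisms $\SL_2\times\SL_2\to\Spin(W_1)\times\Spin(W_2)\to\Spin(W)$ identify $S$ with a half-spin representation of $\Spin_{10}$. Let $\Sigma\subset\PP(S)$ be the spinor tenfold. We recall, cf.\ \cite{Ku}, that $\Sigma$ is the zero locus of an equivariant quadratic map $\gamma:S\to W$, which sends $\PP(S)\setminus\Sigma$ onto the invariant quadric in $\PP(W)$. The closure of the fiber over $[v]$ is a linear space $\PP(S_v)\simeq\PP^7$, which meets $\Sigma$ in a smooth quadric. Moreover, $S_v$ is a half-spin representation of $\Spin(v^\perp/v)$.

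The next lemma is close to the appearance of the spinor tenfold in the work of Ranestad and Schreyer \cite{RS} on Gorenstein schemes of length six.

\begin{lemma}\label{lem:weyl}
The Weyl part of $\rho_c$ vanishes at a point $[c]\in\PP(S)$ if and only if $[c]\in\Sigma$.
\end{lemma}

\begin{proof}
The Weyl part of $\rho_c$ defines an $\Or(U)$-equivariant quadratic map $S\to W$. This map is non-zero. Indeed, for $c=x_1^3-3x_1x_2^2$ the tensor $\rho_c$ is the curvature tensor of the product of a non-flat surface with a plane, and this has non-zero Weyl part. Both components of the map are then non-zero, since a reflection exchanges $W_1$ and $W_2$.

Each $W_i$ occurs only once in
\[
\Sym^2S=(\Sym^2P_3\boxtimes\Sym^2P_3)\oplus(\wedge^2P_3\boxtimes\wedge^2P_3),
\]
because $\Sym^2P_3=P_6\oplus P_2$ and $\wedge^2P_3=P_4\oplus P_0$. Hence the two components are non-zero multiples of those of $\gamma$.
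\end{proof}

It follows that $G$ acts on $\Sigma$, and it normalizes the image of $\Spin(W_1)\times\Spin(W_2)$. We consider the $23$-dimensional $G$-variety
\[
Z:=\{([v],\Pi)\;:\; v\in W\setminus\{0\} \text{ is isotropic},\ \Pi\in\Gr(3,S_v)\}.
\]

\begin{prop}\label{prop:7}
We have $\Theta_7\sim Z/G$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:tensor} and Lemma \ref{lem:weyl}, a general point of $\Theta_7$ is determined by a tensor $c\in S\otimes P_2$ whose values lie in the cone over $\Sigma$. The tensors obtained in this way form a set of dimension $17+10=27$.

The variety $\Sigma$ is homogeneous of dimension $10$ and index $8$. Hence the space of morphisms $\PP^1\to\Sigma$ of degree $e$ is irreducible of dimension $10+8e$, cf.\ \cite{KP}. Among the tensors with values in the cone over $\Sigma$, those without base points thus form an irreducible variety of dimension $27$, while the others form a set of dimension at most $20$. So the tensors coming from $\Theta_7$ are dense in the former variety. Dividing by $\GL_2$, we see that $\Theta_7$ is birational to the quotient by $G$ of the irreducible $23$-dimensional space of conics on $\Sigma$.

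A general $([v],\Pi)\in Z$ defines the smooth conic $\PP(\Pi)\cap\Sigma$. This conic determines its plane $\PP(\Pi)$, and $\gamma$ contracts this plane to $[v]$. Thus $Z$ maps generically injectively, and hence birationally, to the space of conics.
\end{proof}

\subsection{Rationality of $\Theta_7$}

Let $v=v_1+v_2$ be a general isotropic vector, with $v_i\in W_i$. The $v_i$ are not isotropic, and $v^\perp/v=v_1^\perp\oplus v_2^\perp$, where $v_i^\perp$ is taken in $W_i$. Under the group $\Spin(v_1^\perp)\times\Spin(v_2^\perp)=(\SL_2)^4$ we have a decomposition
\[
S_v=S_v'\oplus S_v'' .
\]
Here $S'_v$ is the tensor product of the standard representations of two of the four factors, and $S''_v$ is that of the other two. The summands are orthogonal with respect to the quadric $\Sigma\cap\PP(S_v)$, and the unordered pair $\{S_v',S_v''\}$ depends $G$-equivariantly on $[v]$.

Let $Y$ be the variety of pairs $([v],\Lambda)$, where $\Lambda\subset S_v$ is the sum of a one-dimensional subspace of $S'_v$ and one of $S''_v$. Its fiber over $[v]$ is $\PP(S'_v)\times\PP(S''_v)$.

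\begin{lemma}\label{lem:free7}
The group $G$ acts generically freely on $Y$.
\end{lemma}

\begin{proof}
The binary quartics $v_1$ and $v_2$ are general up to scalars. Hence the stabilizer of $[v]$ is a product of two Klein four-groups, and it fixes both $v_1$ and $v_2$. Being finite, it acts generically freely on $\PP(S'_v)\times\PP(S''_v)$ as soon as it acts faithfully.

Suppose that $(g_1,g_2)$ acts trivially. Then its lift to $(\SL_2)^4$ is central, so $g_i$ acts on $v_i^\perp$ as $\pm1$. A non-trivial involution in $\PGL_2$ has trace $1$ on $P_4$, and thus trace $0$ on $v_i^\perp$. Hence $g_1=g_2=1$.
\end{proof}

\begin{thm}\label{thm:7}
The divisor $\Theta_7$ is rational.
\end{thm}

\begin{proof}
On $Y$ we have the tautological bundle $\Lambda$ of rank $2$ and its orthogonal $\cE\subset S_v$ of rank $6$. Both are $\Or(U)$-linearized, with $-1$ acting as $-1$. The natural maps
\[
\PP(\Lambda)\longrightarrow\PP(S)\qquad\text{and}\qquad\Gr(3,\cE)\longrightarrow Z
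\]
are birational. Indeed, a general vector $s\in S$ determines $v=\gamma(s)$, and its two components in $S_v$ span $\Lambda$. Similarly, $\cE$ is the sum of the projections of $\Pi$ to $S'_v$ and $S''_v$.

The bundle $\Hom(\Lambda,\cE)$ is $G$-linearized. By Lemma \ref{lem:free7} and (Q2), three general invariant rational sections of it give an equivariant isomorphism $\cE\simeq\Lambda^{\oplus3}$ over a dense open subset of $Y$. A general $3$-dimensional subspace $\Pi\subset\Lambda^{\oplus3}$ meets $\Lambda\oplus\Lambda\oplus0$ in a one-dimensional subspace $m$. In turn, $m$ projects isomorphically to a subspace $\ell$ of the first summand.

In this way $\Gr(3,\cE)$ becomes birational to a tower over $\PP(\Lambda)$. The first step is the vector bundle $\Hom(\ell,\Lambda)$ of rank $2$, which parametrizes $m$. The second is the Grassmann bundle $\Gr(2,(\cE/m)\otimes\ell^\vee)$, with $6$-dimensional fibers. Both are $G$-linearized. By Proposition \ref{prop:7}, (Q2) and \eqref{eq:M4}, we obtain
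\[
\Theta_7\sim\PP(\Lambda)/G\times\PP^8\sim\cM_4\times\PP^8 .
\]
Finally, $\cM_4$ is rational by Shepherd-Barron \cite{SB1}.
\end{proof}

\section{The case of genus $8$}\label{sec:8}

Let $V$ be a vector space of dimension $6$ and set $W:=\wedge^2V$. The quadrics containing $\Sigma_8\subset\PP(W)$ are given by the forms
\[
q_v(x):=v\wedge x\wedge x,\qquad v\in W.
\]
The form $q_v$ has rank $15$, $10$ or $6$ according as $v$ has rank $6$, $4$ or $2$.

Fix $v$ of rank $6$. The stabilizer of $[v]$ in $\PGL(V)$ is $G:=\PSp_6$. It acts linearly on $W$, preserving $q_v$ and the orthogonal decomposition $W=\CC v\oplus W_0$. We denote by $\OG(k,W)$ the variety of $k$-dimensional $q_v$-isotropic subspaces, and set
\[
X:=\{(R,B)\;:\;R\in\OG(5,W),\ R\subset B\subset R^\perp,\ \dim B=8\}.
\]
This is a $\Gr(3,5)$-bundle over $\OG(5,W)$, of dimension $35+6=41$.

\begin{prop}\label{prop:8}
We have $\Theta_8\sim X/G$.
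\end{prop}

\begin{proof}
For a general $(R,B)$, the form $q_v|_B$ has rank three and radical $R$. By Lemma \ref{lem:kleiman}, the intersection $C:=\Sigma_8\cap\PP(B)$ is a curve section that misses the vertex of the corresponding quadric $Q$. As $C$ has no $g^2_7$, we have $h^0(\theta_Q)=2$.

The pair $(C,Q)$ determines $[v]$, $R$ and $B$. Letting $[v]$ vary, we thus get an irreducible family of pairs of dimension $14+41=20+\dim\PGL_6$. We conclude by Lemma \ref{lem:crit} and (Q1).
\end{proof}

A subspace $L\subset W$ defines the Pfaffian cubic $\{x\wedge x\wedge x=0\}\subset\PP(L)$. It also defines the sheaf
\[
\cF_L:=\operatorname{coker}\bigl(V^\vee\otimes\cO_{\PP(L)}(-1)\longrightarrow V\otimes\cO_{\PP(L)}\bigr).
\]
If the cubic is smooth, then $\cF_L$ is a rank two bundle on it, with $\det\cF_L=\cO(2)$, $H^0(\cF_L(-1))=0$ and $H^0(\cF_L)=V$. Every smooth cubic threefold is Pfaffian. We refer to \cite{Be} for these facts.

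\begin{lemma}\label{lem:free8}
The group $G$ acts generically freely on $\OG(5,W)$.
\end{lemma}

\begin{proof}
The map $R\mapsto R_0:=R\cap W_0$ dominates the $30$-dimensional variety $\OG(4,W_0)$. It suffices to show that a general $R_0$ has trivial stabilizer.

For $x\in R_0$ we have $(tv+x)^3=t^3v^3+x^3$ in $\wedge^6V$. So the Pfaffian threefold of $L:=\CC v\oplus R_0$ has an equation $t^3+F(x)=0$. Conversely, a Pfaffian representation of a smooth threefold with such an equation gives a point of $\OG(4,W_0)$, after a change of basis in $V$. Hence, for general $R_0$, the surface $F=0$ is smooth and has no non-trivial automorphism.

An element $g\in G$ stabilizing $R_0$ therefore acts on it by a scalar $\zeta$, with $\zeta^3=1$. If $\zeta=1$, then a lift of $g$ to $\Sp_6$ fixes $L$ pointwise and induces an automorphism of $\cF_L$. This bundle is stable, because $\cF_L(-1)$ has trivial determinant and no sections. So the lift acts on $H^0(\cF_L)=V$ by a scalar, and $g=1$.

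If $\zeta\neq1$, the previous case shows that $g$ has order three. There are finitely many conjugacy classes of such elements. A lift of order three has eigenvalues $1,\zeta,\zeta^2$ on $V$ with multiplicities $6-2a,a,a$. Its $\zeta$-eigenspace in $W$ thus has dimension $a(6-2a)+\binom a2\leq5$. The subspaces $R_0$ contained in such an eigenspace form a family of dimension at most $21+4<30$, so a general $R_0$ is not among them.
\end{proof}

\begin{lemma}\label{lem:triple}
\begin{itemize}
\item[(i)] For a general triple $x_1,x_2,x_3\in W$, there is a unique unordered decomposition $V=E\oplus E'$ into $3$-dimensional subspaces such that all $x_i$ lie in $E\otimes E'\subset W$.
\item[(ii)] The group $\PGL(V)$ acts generically freely on $\Gr(4,W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be spanned by a general triple in $E\otimes E'$. On the corresponding smooth plane cubic we have $\cF_L=N(1)\oplus N^{-1}(1)$, where $\deg N=0$, and the spaces of sections of the summands are $E$ and $E'$. Every non-trivial $N$ of degree zero arises from a determinantal representation \cite{Be}, so we may assume $N\not\simeq N^{-1}$. Then the splitting of $\cF_L$ is unique, and so is the decomposition of $V$. Decompositions depend on $18$ parameters, and $18+27=\dim W^{\oplus 3}$. This proves (i).

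A general $R'\in\Gr(4,W)$ defines a smooth cubic surface without non-trivial automorphisms, as in the previous proof. So an element of its stabilizer has a lift $g\in\GL(V)$ that fixes $R'$ pointwise. Apply (i) to a general triple in $R'$, with span $L$. Since $g$ induces an automorphism of $\cF_L$, it acts on $E$ and $E'$ by scalars, which must be $t$ and $t^{-1}$ for some $t$. A general vector of $R'$ has a non-zero component in $\wedge^2E$. Hence $t^2=1$ and $g=\pm1$.
\end{proof}

\subsection{Reduction to Pfaffian cubic surfaces}

The centre of $\SL(V)$ acts trivially on the bundle $W\otimes\cO(1)$ over $\Gr(4,W)$, which is therefore $\PGL(V)$-linearized. By Lemma \ref{lem:triple}(ii), we can thus apply (Q2) to the projectivization of any invariant subbundle of $W^{\oplus n}\otimes\cO$.

\begin{lemma}\label{lem:P4}
The group $G$ acts generically freely on $\OG(4,W)$, and
\[
\OG(4,W)/G\sim\Gr(4,W)/\PGL(V)\times\PP^4 .
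\]
\end{lemma}

\begin{proof}
Consider the incidence variety
\[
J:=\{([u],R')\in\PP(W)\times\Gr(4,W)\;:\;q_u|_{R'}=0\}.
\]
Its fibers over $\Gr(4,W)$ are linear spaces of dimension at least $4$. So $J$ has a unique dominating component, of dimension at least $48$.

Let $q_u$ have rank $r$. The isotropic subspaces $R'$ meeting $\ker q_u$ in dimension $j$, if there are any, have codimension $j(r-4+j)+\binom{5-j}2$ in $\Gr(4,W)$. This is at least $10$ for $r=10$ and at least $9$ for $r=6$. Hence the parts of $J$ where $u$ has rank $4$ and $2$ have dimension at most $13+34$ and $8+35$, respectively. The part where $u$ has rank $6$ is irreducible of dimension $14+34=48$.

The latter part is therefore birational to a $\PP^4$-bundle over $\Gr(4,W)$. Both statements now follow from Lemma \ref{lem:triple}(ii), (Q1) and (Q2).
\end{proof}

\begin{prop}\label{prop:red8}
We have $\Theta_8\sim\Gr(4,W)/\PGL(V)\times\PP^{11}$.
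\end{prop}

\begin{proof}
Let $X'$ be the variety of isotropic flags $R'\subset R\subset W$ of dimensions $4$ and $5$. It is a $\PP^4$-bundle over $\OG(5,W)$. By Proposition \ref{prop:8}, Lemma \ref{lem:free8} and (Q2),
\[
\Theta_8\sim\OG(5,W)/G\times\PP^6\sim X'/G\times\PP^2 .
\]
By Lemma \ref{lem:P4}, it remains to prove that the $5$-dimensional generic fiber of $X'/G\dashrightarrow\OG(4,W)/G$ is rational over $K:=\CC(\OG(4,W))^G$.

Twisting $(W,q_v)$ by the generic $G$-torsor gives a quadratic form $q$ of dimension $15$ over $K$. The tautological bundle descends to a $4$-dimensional $q$-isotropic subspace $R'$. The generic fiber in question is the smooth quadric defined by the $7$-dimensional form $q'$ induced on $R'^\perp/R'$. It suffices to show that $q'$ is isotropic.

We recall the shape of $q$, cf.\ \cite[\S\S2, 4, 29]{KMRT}. A $\PSp_6$-torsor over $K$ corresponds to an algebra $M_3(D)$, where $D$ is a possibly split quaternion algebra, with the involution adjoint to a hermitian form $\langle a_1,a_2,a_3\rangle$. The twist of $W$ is the space of self-adjoint elements. Up to a constant, $q$ is the quadratic coefficient of their Pfaffian characteristic polynomial:
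\[
q(x)=\sum_{i<j}\bigl(x_{ii}x_{jj}-a_ia_j^{-1}n_D(x_{ij})\bigr),
\]
where $n_D$ is the norm form of $D$. Since $\CC\subset K$, we can write
\[
q\simeq\langle1,-1\rangle\perp\psi,\qquad\psi:=\langle1\rangle\perp n_D\otimes\langle a,b,ab\rangle,
\]
for some $a,b\in K^*$.

The Witt index of $q$ is at least $4$, so $\psi$ is isotropic. But $\psi$ is a subform of the Pfister form $n_D\otimes\langle1,a,b,ab\rangle$, and an isotropic Pfister form is hyperbolic \cite[Ch.~X]{La}. Hence $q$, and with it $q'$, is Witt equivalent to the $5$-dimensional form $\langle1\rangle\perp -n_D$. As $\dim q'=7$, the form $q'$ is isotropic.
\end{proof}

\subsection{Rationality of $\Theta_8$}

\begin{thm}\label{thm:8}
The divisor $\Theta_8$ is rational.
\end{thm}

\begin{proof}
Let $\cR$ be the tautological bundle on $\Gr(4,W)$. By Proposition \ref{prop:red8} and (Q2), we have $\Theta_8\sim\PP(\cR^{\oplus3})/\PGL(V)$. A general point of $\PP(\cR^{\oplus3})$ is a pair
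\[
[x_1:x_2:x_3]\in\PP(W^{\oplus3}),\qquad[w]\in\PP(W/\langle x_1,x_2,x_3\rangle).
\]
We apply (Q1) three times.

First, by Lemma \ref{lem:triple}(i), we may fix a decomposition $V=E\oplus E^\vee$ and assume that $x_1=\mathrm{id}$ and $x_2,x_3\in\End E$. Fix a basis $e_1,e_2,e_3$ of $E$. The remaining group is generated by $\GL(E)/\{\pm1\}$ and the element $\sigma$ given by $e_i\mapsto e_i^*\mapsto-e_i$. The latter acts on $\End E$ by transposition and exchanges $e_i\wedge e_j$ with $e_i^*\wedge e_j^*$. The diagonals of $x_1,x_2,x_3$ are linearly independent, so we may write
\[
w=w_0+p+p',\qquad p\in\wedge^2E,\quad p'\in\wedge^2E^\vee,
\]
where $w_0$ is a matrix with zero diagonal.

Second, $p'$ and $p$ determine a decomposition $E=E_1\oplus E_2$ into subspaces of dimensions $1$ and $2$. The off-diagonal blocks of $x_2$ are maps $E_1\to E_2$ and $E_2\to E_1$. The image of the first and the kernel of the second split $E_2$ further. We may thus assume that
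\[
p=\lambda\,e_2\wedge e_3,\qquad p'=\lambda'\,e_2^*\wedge e_3^*,\qquad x_2=(a_{ij})\ \text{ with }\ a_{13}=a_{31}=0 .
\]
The remaining group is generated by $\sigma$ and the diagonal matrices $(t_1,t_2,t_3)$, taken modulo $\pm1$.

Third, a diagonal matrix multiplies the ratios $a_{12}/a_{21}$, $a_{23}/a_{32}$ and $\lambda/\lambda'$ by the independent characters $(t_1/t_2)^2$, $(t_2/t_3)^2$ and $(t_2t_3)^2$, while $\sigma$ inverts them. So we may assume that all three ratios equal $1$. The remaining group $\Gamma$ is generated by $\sigma$ and the diagonal matrices $t$ with $t_1^2=t_2^2=t_3^2=\pm1$. It is finite, and it is abelian because $\sigma t\sigma^{-1}=t^{-1}=\pm t$.

Normalize $w$ by $\lambda=\lambda'=1$. The slice is then the $20$-dimensional vector space of triples $(x_2,x_3,w_0)$, where $x_2$ is symmetric and tridiagonal, $x_3$ is arbitrary, and $w_0$ has zero diagonal. The element $\sigma$ acts on it by transposition, and $t$ acts by conjugation, twisted on $w_0$ by the sign $t_2t_3$. This action of $\Gamma$ is linear, so the quotient is rational by (Q3).
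\end{proof}

\section{The case of genus $9$}\label{sec:9}

Let $V$ be a symplectic vector space of dimension $6$, and let $W:=\wedge^3_0V$ be the primitive part of $\wedge^3V$. It has dimension $14$ and carries an invariant symplectic form $\omega$. The quadrics containing $\Sigma_9\subset\PP(W)$ are given by the forms
\[
q_\xi(x):=\omega(\xi x,x),\qquad\xi\in\mathfrak{sp}(V).
\]

Fix an orthogonal decomposition $V=V_4\oplus V_2$ and a symplectic basis $e,f$ of $V_2$. Then
\[
W=V_4\oplus(V_2\otimes V_5),\qquad V_5:=\wedge^2_0V_4 .
\]
We normalize the invariant symmetric form $(\,,)$ on $V_5$ by $\omega(e\otimes y,f\otimes y')=(y,y')$. Let $n\in\mathfrak{sp}(V_2)$ be given by $f\mapsto e\mapsto0$. We consider the elements
\[
\xi=\eta+n,
\]
where $\eta\in\mathfrak{sp}(V_4)$ has four distinct eigenvalues $\pm a,\pm b$. Their conjugates form an irreducible subvariety $\mathcal D\subset\PP(\mathfrak{sp}(V))$ of dimension $19$.

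The eigenvalues of $\eta$ on $V_5$ are $\pm a\pm b$ and $0$. Identify $V_5$ with the space of traceless self-adjoint endomorphisms of $V_4$. Then the kernel of $\eta$ on $V_5$ is spanned by the traceless part of $\eta^2$. A fixed multiple $z=z(\eta)$ of the latter satisfies
\[
(z,z)=(a^2-b^2)^2\neq0 .
\]
Hence $q_\xi$ has rank $13$ and kernel spanned by $e\otimes z$. This point does not lie on $\Sigma_9$, because the bivector $z$ is not decomposable.

Set $\overline W:=W/\ker q_\xi$ and define
\[
X:=\{([\xi],R)\;:\;[\xi]\in\mathcal D,\ R\subset\overline W\text{ is $q_\xi$-isotropic of dimension }5\}.
\]
This variety is irreducible of dimension $19+25=44$. To a point of $X$ we attach the $9$-dimensional preimage $B\subset W$ of $R^\perp$. The form $q_\xi|_B$ has rank three and defines a quadric $Q\subset\PP(B)$. By Lemma \ref{lem:kleiman}, for a general point of $X$ the intersection $C:=\Sigma_9\cap\PP(B)$ is a curve section that misses the vertex of $Q$.

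\begin{prop}\label{prop:9}
For a general point of $X$ we have $h^0(\theta_Q)=2$. Moreover, $\Theta_9\sim X/\PSp(V)$.
\end{prop}

\begin{proof}
Set $\theta:=\theta_Q$ and suppose that $h^0(\theta)\geq3$. Since $C$ has no $g^1_5$, it has no $g^2_7$, and so $h^0(\theta)=3$. Let $F$ be the dual of the kernel of the evaluation map $H^0(\theta)\otimes\cO_C\to\theta$. Let $E$ be the restriction to $C$ of the dual tautological bundle of $\Sigma_9$, so that $H^0(E)=V^\vee$. Mukai \cite{M2} constructs $E$ from any $g^2_8$ on $C$. Applied to $\theta$, his construction gives an exact sequence
\[
0\longrightarrow F\longrightarrow E\longrightarrow\theta\longrightarrow0,
\]
which is exact on global sections and has $H^0(F)=H^0(\theta)^\vee$.

Choose a basis $a_0,a_1,a_2$ of $H^0(\theta)$ such that $a_1,a_2$ span the pencil defined by $Q$. Let $s_0,s_1,s_2\in H^0(F)$ be the dual basis. Under $\det F\simeq\theta$ we have $s_0\wedge s_1=a_2$ and $s_0\wedge s_2=-a_1$. Let $t_1,t_2\in H^0(E)$ lift $a_1,a_2$. The Pl\"ucker quadric
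\[
[s_0s_1s_2][s_0t_1t_2]-[s_0s_1t_1][s_0s_2t_2]+[s_0s_1t_2][s_0s_2t_1]
\]
contains $\Sigma_9$ and has rank at most $6$. The linear form $[s_0s_1s_2]$ vanishes on $C$. So this quadric restricts on $\PP(B)$ to $(a_1a_2)^2-(a_2^2)(a_1^2)$, which is the equation of $Q$. By the uniqueness of the extension of $Q$, it is a non-zero multiple of $q_\xi$. This is impossible, since $q_\xi$ has rank $13$.

Thus $h^0(\theta)=2$. The pair $(C,Q)$ determines $([\xi],R)$, and $\dim X=23+\dim\PSp_6$. Lemma \ref{lem:crit} now gives the second statement.
\end{proof}

\subsection{Rationality of $\Theta_9$}

A point $[\xi]\in\mathcal D$ determines the generalized kernel $V_2$ and the kernel $\CC e$ of $\xi$ on $V$. Let $\mathsf B\subset\SL(V_2)$ be the group of transformations
\[
e\mapsto te,\qquad f\mapsto t^{-1}f+se,
\]
and set $H:=\Sp(V_4)\times\mathsf B$. By Proposition \ref{prop:9} and (Q1), we have
\begin{equation}\label{eq:X1}
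\Theta_9\sim X_1/H,\qquad X_1:=\{(\eta,R)\;:\;([\eta+n],R)\in X\}.
\end{equation}
An element $(g,t,s)\in H$ multiplies $n$ by $t^2$, and hence sends $\eta$ to $t^{-2}g\eta g^{-1}$.

Let $I\subset\overline W$ be the image of $e\otimes V_5$. It is isotropic of dimension $4$, and
\[
N:=I^\perp/I=V_4\oplus\CC(f\otimes z),\qquad q_\xi(v+\lambda f\otimes z)=\omega(\eta v,v)-\lambda^2(z,z).
\]
A general $R$ meets $I^\perp$ in a one-dimensional subspace. Its image $\ell\subset N$ is isotropic and is spanned by a unique vector $v+f\otimes z$. We obtain a dominant equivariant map
\[
X_1\dashrightarrow Y:=\{(\eta,v)\;:\;v\in V_4,\ \omega(\eta v,v)=(z,z)\}.
\]
Since $z$ is quadratic in $\eta$, the action on $Y$ is
\[
(g,t,s)\cdot(\eta,v)=(t^{-2}g\eta g^{-1},\,t^{-3}gv).
\]

\begin{lemma}\label{lem:Y}
The field $K:=\CC(Y)^H$ is purely transcendental of degree $2$ over $\CC$. The generic orbit of $H$ on $Y$ has a $K$-point $y$, whose stabilizer $H_y$ maps isomorphically onto the subgroup $\{t^4=1\}$ of $\mathsf B_K$.
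\end{lemma}

\begin{proof}
Let $T^4-c_1T^2+c_2$ be the characteristic polynomial of $\eta$, and set $m_i:=\omega(\eta^iv,v)$. Then $m_i=0$ for even $i$, and $m_5=c_1m_3-c_2m_1$. In the basis $v,\eta v,\eta^2v,\eta^3v$, the endomorphism $\eta$ is a companion matrix, and $\omega$ has the Gram matrix $((-1)^jm_{i+j})_{0\leq i,j\leq 3}$.

All symplectic forms of a given dimension over a field are isometric. Hence, on the open set where this Gram matrix is invertible, the map $(\eta,v)\mapsto(c_1,c_2,m_1,m_3)$ is an $\Sp(V_4)$-torsor that is trivial over every field. The equation of $Y$ is $m_1=c_1^2-4c_2$. So $c_1,c_2,m_3$ are free coordinates on $Y/\Sp(V_4)$, and $t$ multiplies them by $t^{-4},t^{-8},t^{-12}$. It follows that $K=\CC(c_2/c_1^2,\,m_3/c_1^3)$.

We obtain $y$ by lifting the $K$-point defined by $c_1=1$. An element of its stabilizer must satisfy $t^4=1$. Conversely, for each such $t$ there is a unique $g$ such that $(g,t,s)$ fixes $y$, and $s$ is arbitrary.
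\end{proof}

\begin{thm}\label{thm:9}
The divisor $\Theta_9$ is rational.
\end{thm}

\begin{proof}
Let $X_y$ be the fiber of $X_1\dashrightarrow Y$ over $y$. By \eqref{eq:X1} and (Q1), applied over $K$, we have $\CC(\Theta_9)=K(X_y)^{H_y}$. A dense open subset of $X_y$ consists of the isotropic $R\subset\overline W$ such that $R+I^\perp=\overline W$ and $R\cap I^\perp$ maps onto the given subspace $\ell\subset N$. We describe it in two steps.

Let $\overline R$ be the image of $R$ in $\overline W/I$. It is a $5$-dimensional subspace with $\overline R\cap N=\ell$. Since $\overline W/I^\perp\simeq I^\vee$, such subspaces form an affine space of dimension $16$, modelled on $\Hom(I^\vee,N/\ell)$.

Now fix $\overline R$. Its lifts to $\overline W$ form a torsor under $\Hom(\overline R,I)$. On each of them $q_\xi$ induces a quadratic form on $\overline R$ that vanishes on $\ell$. Changing the lift by $\varphi$ adds to this form the term $2q_\xi(\varphi(r),r)$, where $q_\xi$ also denotes the associated bilinear form. As $\overline R/\ell\simeq I^\vee$, these terms give all quadratic forms on $\overline R$ vanishing on $\ell$, and the term is zero precisely when $\varphi\in\wedge^2I$. So the isotropic lifts form an affine space of dimension $6$, modelled on $\wedge^2I$.

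Thus $X_y$ is birational to an affine bundle over an affine space. The group $H_y$ acts on both steps by affine maps. Their linear parts are the representations $\Hom(I^\vee,N/\ell)$ and $\wedge^2I$, up to twists by characters. By Lemma \ref{lem:Y}, the group $H_y$ is an extension of $\mu_4$ by $\mathbb G_a$, so each of these representations has a complete invariant flag over $K$. In coordinates adapted to these flags, the Zariski dense subgroup $H_y(K)$ acts on $K(X_y)$ as in (Q3). Hence $\CC(\Theta_9)$ is purely transcendental over $K$, and therefore over $\CC$.
\end{proof}

Theorems \ref{thm:5}, \ref{thm:6}, \ref{thm:7}, \ref{thm:8} and \ref{thm:9} together prove Theorem \ref{thm:main}.

\end{document}
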